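\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Diagonalization of quadratic forms applied to the complete stability conditions on the heat capacities of systems with several work modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A thermodynamic system with $m$ work modes has $2^m$ heat capacities, one for each choice of clamped and free modes. Stability is known to order them by the Le Chatelier--Braun principle, which extends $c_p\geq c_v>0$. We determine everything that stability imposes on them when these inequalities are strict. For every $m$, the values belong to a stable state if and only if one angle relation holds, with matching signs, on each cube of eight ensembles. For $m\geq3$ and almost every state, the heat capacities then determine the Hessian of the energy up to rescaling of the modes. We also obtain new inequalities with optimal constants for every $m\geq4$. The first is $\min(c_{12},c_{23},c_{34})\leq(17+12\sqrt2)\max(c_{13},c_{14},c_{24})$, and for four modes it is the only inequality of its kind beyond Le Chatelier--Braun. Finally, that principle gives all linear inequalities among heat capacities when $m\leq3$, whereas no finite list does so when $m\geq4$.
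\end{abstract}

\section{Introduction}

An equilibrium state is stable when the second-order variation of its energy is a positive definite quadratic form \cite{callen}. Experiments reach this form only through response coefficients, so it is important to know which values of those coefficients stability allows. For a simple fluid, Lima and De Sousa \cite{lima} diagonalize the form in the entropy and the volume and read off the curvatures of the four thermodynamic potentials. They arrive at the classical conditions
\begin{equation}
c_p\geq c_v\geq0,\qquad k_T\geq k_s\geq0,\qquad c_p/c_v=k_T/k_s
\label{eq:classical}
\end{equation}
on the heat capacities and the compressibilities.

Many materials exchange work in more than one way. A multiferroic can be compressed, polarized and magnetized, and its thermal response depends on which of these variables are held fixed \cite{boyd,planes}. With $m$ work modes there are $2^m$ ensembles and as many heat capacities. The usual extension of Eq.~\eqref{eq:classical} is the Le Chatelier--Braun principle: releasing a mode cannot lower the heat capacity \cite{callen}. We ask what else is true.

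Heat capacities are ratios of principal minors of the Hessian, and the closest earlier work concerns these minors. Hall and Johnson \cite{hj} found all bounded products of powers of principal minors of positive definite matrices of order four. Optimal constants were obtained by Boege and Bouthat \cite{bb}, Sendov \cite{sendov}, and Sendov and Yuan \cite{sy}. Oeding \cite{oeding} described the possible arrays of principal minors of symmetric matrices. Leaf \cite{leaf}, building on Kenyon and Pemantle \cite{kp}, gave a local test for generic arrays by means of the Kashaev equation. These tests take every minor as input, while calorimetry supplies only one ratio for each pair of minors. The same ratios occur in statistics as the coefficients $R^2$, or the Mahalanobis distances, of all subsets of $m$ variables. There, their possible orderings \cite{cover} and the case of two variables \cite{jsf} have been studied. We know of no earlier description of their possible values for general $m$.

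In this paper we give that description whenever the Le Chatelier--Braun inequalities are strict, which is the generic case (Result 1). It is a local criterion in the spirit of Leaf's, and it includes positive definiteness. We then show that the heat capacities almost always determine the state (Result 2), derive optimal inequalities (Result 3), and settle several completeness questions (Results 4 and 5).

The geometry that we use is that of circular nets \cite{bs}, whose consistency can be written as an identity between plane rotations \cite{bms}. Lattice equations invariant under M\"obius maps are also known in the discrete CKP theory, to which the Kashaev equation belongs \cite{schief}. We therefore claim no novelty for our cube relation as a lattice equation. The contribution is its role as a necessary and sufficient stability condition, together with the inequalities.

Section~\ref{sec:diag} compares the diagonalizations of the energy and proves the criterion. Section~\ref{sec:review} recalls the measurable quantities, Section~\ref{sec:cons} derives the consequences for them, and Section~\ref{sec:concl} concludes.

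\section{Diagonalization of the energy function in all ensembles}
\label{sec:diag}

Let $u(s,x_1,\dots,x_m)$ be a twice continuously differentiable energy, where each work coordinate $x_i$ is a real variable. The temperature is $T=\partial u/\partial s>0$ and the forces are $Y_i=\partial u/\partial x_i$. Write $x_0=s$, and let $H=(H_{ij})_{i,j=0}^m$ be the Hessian of $u$ at the state considered. We call the state \emph{stable} if $H$ is positive definite. Completing the square gives
\begin{equation}
\sum_{i,j=0}^mH_{ij}\,dx_i\,dx_j=\frac{dT^2}{H_{00}}+\sum_{i,j=1}^mK_{ij}\,dx_i\,dx_j,
\qquad K_{ij}=H_{ij}-\frac{H_{0i}H_{0j}}{H_{00}}.
\end{equation}
Thus stability means that $H_{00}>0$ and $K$ is positive definite. With $b_i=\sqrt T\,H_{0i}/H_{00}$ and $dx=(dx_1,\dots,dx_m)$, we have
\begin{equation}
ds=\frac{dT}{H_{00}}-\frac{b\cdot dx}{\sqrt T},\qquad dY=\frac{b\,dT}{\sqrt T}+K\,dx.
\label{eq:linear}
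\end{equation}

An \emph{ensemble} is a subset $S$ of $M=\{1,\dots,m\}$. The modes in $S$ are free ($dY_i=0$) and the others are clamped ($dx_i=0$). Its potential is $\phi_S=u-Ts-\sum_{i\in S}Y_ix_i$, and we put $c_S=-T\,\partial^2\phi_S/\partial T^2=T\,ds/dT$. Solving Eq.~\eqref{eq:linear} gives
\begin{equation}
c_S=c_\emptyset+b_S^{\mathsf T}K_S^{-1}b_S,\qquad c_\emptyset=T/H_{00},
\label{eq:mayer}
\end{equation}
where $b_S$ and $K_S$ are the restrictions to $S$. Every triple $(c_\emptyset,b,K)$ with $c_\emptyset>0$ and $K$ positive definite comes from a stable quadratic energy. We call an array $(c_S)$ \emph{realizable} if it has this form.

Choose linearly independent vectors $\mathbf v_i$ and a vector $\mathbf w$ in a Euclidean space with $K_{ij}=\langle\mathbf v_i,\mathbf v_j\rangle$ and $b_i=\langle\mathbf v_i,\mathbf w\rangle$. Conversely, any such vectors define a stable state. Let $W_S$ be the span of the $\mathbf v_i$ with $i\in S$, and let $\mathbf z_S$ be the orthogonal projection of $\mathbf w$ on $W_S$. Eq.~\eqref{eq:mayer} becomes
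\begin{equation}
c_S-c_\emptyset=\|\mathbf z_S\|^2=\langle\mathbf z_S,\mathbf z_{S'}\rangle\qquad(S\subseteq S').
\label{eq:gram}
\end{equation}
The Le Chatelier--Braun inequalities $0<c_S\leq c_{S'}$ for $S\subseteq S'$ follow at once. We call an array \emph{strict} if $0<c_S<c_{S'}$ whenever $S\subsetneq S'$. Each difference $c_{S'}-c_S$ is a nonzero rational function of $(b,K)$, so almost every stable state is strict.

Each ordering of the modes diagonalizes $K$ by the Gram--Schmidt process. The squared coordinates of $\mathbf w$ in the resulting frame are the successive increments of $c_S$. The problem is to decide when these $m!$ diagonalizations fit together. We abbreviate $S\cup\{i\}$ to $Si$, and so on.

\paragraph{Squares.}
A \emph{square} $(S;i,j)$ consists of the ensembles $S$, $Si$, $Sj$, $Sij$, for distinct $i,j\notin S$. In a strict state the four corresponding points lie in one plane, because their differences belong to the orthogonal complement of $W_S$ in $W_{Sij}$. They form two right triangles on the common diagonal from $\mathbf z_S$ to $\mathbf z_{Sij}$.

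Give the square the sign $\sigma=+1$ if $\mathbf z_{Si}$ and $\mathbf z_{Sj}$ lie on opposite sides of this diagonal, and $\sigma=-1$ otherwise. The angle between $\mathbf z_{Si}-\mathbf z_S$ and $\mathbf z_{Sj}-\mathbf z_S$ is then $|\theta_i+\sigma\theta_j|$, where the acute angles $\theta_i,\theta_j$ are given by
\begin{equation}
\cos^2\theta_i=\frac{c_{Si}-c_S}{c_{Sij}-c_S},\qquad
\cos^2\theta_j=\frac{c_{Sj}-c_S}{c_{Sij}-c_S}.
\label{eq:theta}
\end{equation}
This angle cannot vanish, since $W_{Si}\neq W_{Sj}$. Therefore
\begin{equation}
c_{Si}=c_{Sj}\quad\Longrightarrow\quad\sigma=+1.
\label{eq:tie}
\end{equation}

\paragraph{Cubes.}
A \emph{cube} consists of the eight ensembles between $S$ and $S'=Sijk$. The six intermediate ones form a hexagon,
\[
(A_1,\dots,A_6)=(Si,\ Sij,\ Sj,\ Sjk,\ Sk,\ Ski),
\]
with indices taken modulo 6. Exactly one face of the cube contains $A_{r-1}$, $A_r$ and $A_{r+1}$. Call its sign $\sigma_r$. If $A\subset B$ are the two ends of the side $A_rA_{r+1}$, define the acute angle $\beta_r$ by
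\begin{equation}
\cos^2\beta_r=\frac{(c_A-c_S)(c_{S'}-c_B)}{(c_B-c_S)(c_{S'}-c_A)}.
\label{eq:beta}
\end{equation}

Put $\boldsymbol\zeta_A=\mathbf z_A-\mathbf z_S$, $d_A=c_A-c_S$ and $D=d_{S'}$. The eight vectors $\boldsymbol\zeta_A$ lie in a space of dimension three, and Eq.~\eqref{eq:gram} gives
\begin{equation}
\langle\boldsymbol\zeta_A,\boldsymbol\zeta_B\rangle=d_A\qquad(S\subseteq A\subseteq B\subseteq S').
\label{eq:cubegram}
\end{equation}
Take cylindrical coordinates about the axis $\boldsymbol\zeta_{S'}$. The cases $B=A$ and $B=S'$ say that $\boldsymbol\zeta_A$ has
\begin{equation}
\text{height }\ d_A/\sqrt D\qquad\text{and radius }\ \sqrt{d_A(D-d_A)/D}.
\label{eq:cyl}
\end{equation}
Let $\varphi_r$ be the azimuth of $\boldsymbol\zeta_{A_r}$. The remaining cases are the six sides of the hexagon, and they read
\[
d_A=\frac{d_Ad_B}{D}+\frac{\sqrt{d_Ad_B(D-d_A)(D-d_B)}}{D}\cos(\varphi_{r+1}-\varphi_r).
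\]
This is $\cos(\varphi_{r+1}-\varphi_r)=\cos\beta_r$. Hence $\varphi_{r+1}-\varphi_r=\varepsilon_r\beta_r$ modulo $2\pi$, with $\varepsilon_r=\pm1$.

The diagonal of the face with sign $\sigma_r$ joins $\boldsymbol\zeta_{A_r}$ to one end of the axis. It therefore lies in the plane through the axis and $\boldsymbol\zeta_{A_r}$. The other two vertices of the face have azimuths $\varphi_r-\varepsilon_{r-1}\beta_{r-1}$ and $\varphi_r+\varepsilon_r\beta_r$. They are off that plane, and they lie on opposite sides of it exactly when $\varepsilon_{r-1}=\varepsilon_r$. Going once around the hexagon, we obtain
\begin{equation}
\boxed{\ \sum_{r=1}^6\varepsilon_r\beta_r\in2\pi\mathbb Z,\qquad
\varepsilon_{r-1}\varepsilon_r=\sigma_r\quad(r=1,\dots,6).\ }
\label{eq:close}
\end{equation}
We say that a cube with signed faces \emph{closes} if Eq.~\eqref{eq:close} holds for some $\varepsilon\in\{\pm1\}^6$. These necessary conditions are also sufficient.

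\begin{quote}
\textbf{Result 1.} \emph{A strict array $(c_S)$ is realizable if and only if the squares can be given signs so that Eq.~\eqref{eq:tie} holds and every cube closes. Such choices of signs correspond one to one to the stable states $(c_\emptyset,b,K)$ with this array, up to rescalings $x_i\mapsto\lambda_ix_i$ with $\lambda_i\neq0$.}
\end{quote}

Suppose that such signs are given. We construct the state in three steps.

\paragraph{Step 1: one cube.}
Put $\boldsymbol\zeta_S=0$ and $\boldsymbol\zeta_{S'}=(0,0,\sqrt D)$ in $\mathbb R^3$. Place the other six points according to Eq.~\eqref{eq:cyl}, with azimuth increments $\varepsilon_r\beta_r$. Eq.~\eqref{eq:close} makes this consistent, and the calculation above gives Eq.~\eqref{eq:cubegram}.

All faces are planar. Indeed, the vertices of $(S;i,j)$ are orthogonal to $\boldsymbol\zeta_{S'}-\boldsymbol\zeta_{Sij}\neq0$, and those of $(Si;j,k)$ have the same inner product with $\boldsymbol\zeta_{Si}\neq0$. The argument preceding Eq.~\eqref{eq:close} shows that the faces have the prescribed signs.

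By Eq.~\eqref{eq:cubegram}, the three steps of each increasing path from $S$ to $S'$ are orthogonal, and their squared lengths are the increments of $c$. After normalization they form an orthonormal frame. If two paths differ across a face of sign $\sigma$, their frames differ by an orthogonal map of the plane of that face. Its determinant is $-\sigma$, because the orientation of the two steps in that plane is fixed by the side of the diagonal on which the path runs.

\paragraph{Step 2: all frames.}
For an ordering $\pi=(\pi_1,\dots,\pi_m)$ of the modes, let $S_r=\{\pi_1,\dots,\pi_r\}$ and define $\xi^\pi\in\mathbb R^m$ by
\[
\xi^\pi_r=\sqrt{c_{S_r}-c_{S_{r-1}}}>0.
\]
Let $\pi'$ arise from $\pi$ by exchanging the positions $r$ and $r+1$, and let $\sigma$ be the sign of the square $(S_{r-1};\pi_r,\pi_{r+1})$. The vectors $\xi^\pi$ and $\xi^{\pi'}$ have equal length and differ only in these two coordinates. Hence there is a unique orthogonal matrix $R(\pi,r)$ acting only on these coordinates such that
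\[
R(\pi,r)\,\xi^{\pi'}=\xi^\pi,\qquad\det R(\pi,r)=-\sigma.
\]

We claim that there are orthogonal matrices $F_\pi$ with $F_{\pi'}=F_\pi R(\pi,r)$ for all $\pi$ and $r$. It suffices that the product of the $R$'s along every closed sequence of exchanges be the identity. The symmetric group is presented by its adjacent transpositions $\tau_r$ with three kinds of relations, which we check in turn.
\begin{itemize}
\item For $\tau_r^2=1$, uniqueness gives $R(\pi',r)=R(\pi,r)^{-1}$.
\item For $(\tau_r\tau_t)^2=1$ with $|r-t|\geq2$, neither exchange alters the square used by the other. The two matrices act on disjoint coordinates and so commute.
\item For $(\tau_r\tau_{r+1})^3=1$, the six orderings are the six increasing paths of one cube. On the three coordinates involved, the $R$'s are the transitions between the six frames of Step 1. Their product is therefore the identity.
\end{itemize}

\paragraph{Step 3: the state.}
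The vector $\mathbf w=F_\pi\xi^\pi$ does not depend on $\pi$. Let $W_S$ be the span of the first $|S|$ columns of $F_\pi$, for any $\pi$ that lists $S$ first. Two such orderings are connected by exchanges at positions $r\neq|S|$, so $W_S$ is well defined. It has dimension $|S|$ and is contained in $W_{Si}$. The projection of $\mathbf w$ on it has squared length $\sum_{r\leq|S|}(\xi^\pi_r)^2=c_S-c_\emptyset$.

Suppose that $W_{Si}=W_{Sj}$. Then the corresponding $R$ is diagonal. It maps a positive vector to a positive vector, so it is the identity. This gives $\sigma=-1$ and $c_{Si}=c_{Sj}$, against Eq.~\eqref{eq:tie}.

Consequently $W_{Sij}=W_{Si}+W_{Sj}$ for every square, and by induction $W_S=\sum_{i\in S}W_{\{i\}}$. Vectors $\mathbf v_i$ spanning the lines $W_{\{i\}}$ are thus a basis. They realize the array, and the determinants of the $R$'s show that the state has the prescribed signs.

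It remains to see that the signs determine the state. Rescaling the modes changes no $W_S$, hence no sign, and it allows us to take $\mathbf v_i=\mathbf z_{\{i\}}$. With the angles and the sign of the square $(\emptyset;i,j)$, we then have
\begin{equation}
b_i=K_{ii}=c_i-c_\emptyset,\qquad K_{ij}=\sqrt{b_ib_j}\,\cos(\theta_i+\sigma\theta_j).
\label{eq:recover}
\end{equation}
This completes the proof of Result 1. In particular, every strict array is realizable when $m\leq2$, since there are no cubes.

\paragraph{Eliminating the signs.}
Call a cube \emph{unambiguous} if at most one choice of signs on its faces satisfies Eqs.~\eqref{eq:tie} and \eqref{eq:close}. This depends only on its eight values.

Almost every stable state has only unambiguous cubes. To see this, suppose that a cube of a strict state also closes with some $\varepsilon'\neq\pm\varepsilon$. Let $J$ be the set of indices at which $\varepsilon'$ and $\varepsilon$ differ. Subtracting the two relations gives
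\begin{equation}
\sum_{r\in J}(\varphi_{r+1}-\varphi_r)\in\pi\mathbb Z.
\label{eq:ambiguous}
\end{equation}
Write the component of $\mathbf v_i$ orthogonal to $W_S$ as $\lambda_i(p_i,1)$, with $p_i\in\mathbb C$ and the last coordinate along the axis, and do the same for $j$ and $k$. Modulo $\pi$, the azimuth of $Si$ is $\arg p_i$ and that of $Sij$ is $\arg(p_i-p_j)+\pi/2$.

Since $J$ is neither empty nor the whole hexagon, Eq.~\eqref{eq:ambiguous} confines to $(\pi/2)\mathbb Z$ the argument of a nontrivial product of integer powers of
\[
p_i,\quad p_j,\quad p_k,\quad p_i-p_j,\quad p_j-p_k,\quad p_k-p_i.
\]
Such a product is a nonconstant rational function, so $(p_i,p_j,p_k)$ lies in a rotation-invariant null set. Now fix all entries of $b$ and $K$ except the nine with indices in $\{i,j,k\}$. These nine are smooth functions of nine real parameters: $D$, the three $\lambda$'s, and the three $p$'s with $p_i$ rotated to the positive axis. By Fubini's theorem, the states with an ambiguous cube form a null set.

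For $m\geq3$ every square lies in a cube, so unambiguous cubes fix all the signs. Moreover, two cubes that share a square lie in a common four-dimensional face, that is, among the 16 ensembles between some $S$ and $Sijkl$. If that face is realizable as an array of four modes, the two cubes give their common square the same sign. Result 1 now yields the following.

\begin{quote}
\textbf{Result 2.} \emph{Let $m\geq3$, and let a strict array have only unambiguous cubes, as it does for almost every stable state. Then it comes from at most one stable state, up to rescaling of the modes. For $m\geq4$ it is realizable if and only if all its four-dimensional faces are.}
\end{quote}

Four cannot be replaced by three. For $m=4$, let $c_S-c_\emptyset$ be given by
\begin{center}
\begin{tabular}{c|ccccc}
$S$ & single modes & $12,23,34,14$ & $13,24$ & triples & $M$\\ \hline
$c_S-c_\emptyset$ & 3 & 4 & 9 & 12 & 84
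\end{tabular}
\end{center}
Each cube has four angles $\beta$ and two angles $\beta'$. Eq.~\eqref{eq:tie} leaves only the sums $4\beta\pm2\beta'$, and at most one of them can lie in $2\pi\mathbb Z$. The lower cubes have $\cos^2\beta=2/3$ and $\cos\beta'=1/3$, so $4\beta-2\beta'=0$. The upper cubes have $\cos^2\beta=1/10$ and $\cos\beta'=4/5$, so $4\beta+2\beta'=2\pi$. Thus every cube is realizable and unambiguous.

However, with $b_i=K_{ii}=3$, Eq.~\eqref{eq:mayer} reads $c_{ij}-c_\emptyset=18/(3+K_{ij})$. This forces $K_{ij}=3/2$ on the four adjacent pairs and $K_{13}=K_{24}=-1$. Then $(1,-1,1,-1)$ is an eigenvector of $K$ with eigenvalue $-1$, so the array is not realizable.

\section{A review of the measurable quantities}
\label{sec:review}

The number $c_S=T(\partial s/\partial T)$ is the heat capacity measured in the ensemble $S$. For a simple fluid, $c_\emptyset=c_v$ and $c_{\{1\}}=c_p$, and Eq.~\eqref{eq:mayer} is Mayer's relation. If the modes are the volume, one component of the polarization and one component of the magnetization, the eight heat capacities form a single cube.

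The analogues of the compressibilities are the susceptibilities $\partial x_i/\partial Y_i$. For $i\notin S$, we write $\chi^T_{i|S}$ and $\chi^s_{i|S}$ for their isothermal and adiabatic values when the modes in $S$ are free and the remaining ones are clamped. Let $[A]$ be the principal minor of $H$ on the indices $A$, with $[\emptyset]=1$. Cramer's rule gives
\begin{equation}
c_S=T\,\frac{[S]}{[0S]},\qquad
\chi^T_{i|S}=\frac{[0S]}{[0Si]},\qquad
\chi^s_{i|S}=\frac{[S]}{[Si]}.
\label{eq:minors}
\end{equation}
Hence $\chi^T_{i|S}/\chi^s_{i|S}=c_{Si}/c_S$, which is the familiar identity in Eq.~\eqref{eq:classical}. Eq.~\eqref{eq:linear} also shows that $1/\chi^T_{i|S}$ is the squared distance from $\mathbf v_i$ to $W_S$.

When $c_M>c_\emptyset$, it is convenient to use the reduced heat capacities
\[
r_S=\frac{c_S-c_\emptyset}{c_M-c_\emptyset}\in[0,1].
\]
We write $\mathcal R_m$ for the closure of the set of arrays $(r_S)$ of stable states.

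\section{Consequences for the heat capacities and susceptibilities}
\label{sec:cons}

Consider a strict state. Releasing the mode $j$ multiplies the distance from $\mathbf v_i$ to $W_S$ by the sine of the angle $|\theta_i+\sigma\theta_j|$ of the square $(S;i,j)$. Therefore
\begin{equation}
\boxed{\ \chi^T_{i|S}\big/\chi^T_{i|Sj}=\sin^2(\theta_i+\sigma\theta_j).\ }
\label{eq:chi}
\end{equation}
Under the hypotheses of Result 2, the right side is determined by heat capacities. Together with Eq.~\eqref{eq:minors}, this means that calorimetry fixes the ratio of any two susceptibilities of the same mode, in any two ensembles.

Eq.~\eqref{eq:close} also has a consequence that involves no signs. It gives $\sum_r\varepsilon_r(\pi/2-\beta_r)\in\pi\mathbb Z$. Since $|\sin(x+y)|\leq|\sin x|+|\sin y|$, we find
\begin{equation}
\boxed{\ \cos\beta_r\leq\sum_{t\neq r}\cos\beta_t\qquad(r=1,\dots,6).\ }
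\label{eq:hexineq}
\end{equation}
For example, suppose that along stable states approaching an instability each $c_A$ is of exact order $h^{-\alpha_A}$ as $h\to0^+$, with exponents that increase strictly with $A$ on a cube. On a side $A\subset B$ of the hexagon, $\cos^2\beta_r$ is then of order $h^{\alpha_B-\alpha_A}$. By Eq.~\eqref{eq:hexineq}, the smallest of the six differences $\alpha_B-\alpha_A$ must occur at least twice.

Finally, the right side of Eq.~\eqref{eq:beta} is a cross-ratio. Result 1 therefore shows that a strict realizable array stays realizable under any M\"obius map that is finite, positive and increasing on $[c_\emptyset,c_M]$. We use this invariance twice below.

\paragraph{Inequalities along a path.}
From now on strictness is not assumed. Let $m\geq4$, and compare the pairs of consecutive modes with all the other pairs:
\[
c_+=\min_{1\leq j<m}c_{\{j,j+1\}},\qquad c_-=\max_{|i-j|\geq2}c_{\{i,j\}}.
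\]
The Le Chatelier--Braun principle gives no relation between these numbers. The choice of a path is suggested by Seymour's theorem \cite{seymour}, in which the path on four vertices is an obstruction to describing a family of sets by linear spans.

Suppose that $c_+>c_-$, and let $r_+>r_-$ be the reduced values. Replace $\mathbf w$ by the unit vector along $\mathbf z_M$, so that $r_S=\|\mathbf z_S\|^2$. Write any vector as $t\mathbf w+\boldsymbol\eta$ with $\boldsymbol\eta\perp\mathbf w$. If the vector lies in $W_S$, then $t^2\leq r_S(t^2+\|\boldsymbol\eta\|^2)$, that is,
\begin{equation}
\sqrt{1-r_S}\;|t|\leq\sqrt{r_S}\;\|\boldsymbol\eta\|,
\label{eq:cone}
\end{equation}
with equality for the multiples of $\mathbf z_S$.

Every mode belongs to a nonconsecutive pair, so $r_{\{i\}}\leq r_-<r_+$. Hence $\mathbf z_{\{j,j+1\}}$ has nonzero coefficients on both $\mathbf v_j$ and $\mathbf v_{j+1}$. Rescaling $\mathbf v_2,\dots,\mathbf v_m$ in turn, we may assume that
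\[
\mathbf v_{j+1}-\mathbf v_j=t_j\mathbf w+\boldsymbol\eta_j
\]
is a nonzero multiple of $\mathbf z_{\{j,j+1\}}$. Then $t_j\neq0$ and $\|\boldsymbol\eta_j\|\leq|t_j|\sqrt{(1-r_+)/r_+}$.

Sum these differences over an interval $I$ of at least two indices. The sum lies in the plane of a nonconsecutive pair. Eq.~\eqref{eq:cone} and the triangle inequality give
\begin{equation}
\Big|\sum_{j\in I}t_j\Big|\leq\mu\sum_{j\in I}|t_j|,\qquad
\mu=\sqrt{\frac{r_-(1-r_+)}{r_+(1-r_-)}}<1.
\label{eq:interval}
\end{equation}
Intervals of length two show that the $t_j$ alternate in sign. Put $a_j=|t_j|$, $a_0=a_m=0$ and $\lambda=(1+\mu)/(1-\mu)$. Using intervals of length three, and of length two at the ends, we get
\[
a_{j-1}+a_{j+1}\leq\lambda a_j\qquad(1\leq j\leq m-1).
\]
Multiply by $\sin(j\pi/m)$ and sum over $j$. The result is $\lambda\geq\lambda_m$, or equivalently $\mu\geq\mu_m$, where
\[
\lambda_m=2\cos\frac{\pi}{m},\qquad\mu_m=\frac{\lambda_m-1}{\lambda_m+1}.
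\]

In particular $r_->0$, and $c_+/c_-\leq r_+/r_-\leq\mu^{-2}\leq\mu_m^{-2}$. Next put $X=\sqrt{r_+(1-r_-)}$. The Cauchy--Schwarz inequality gives
\[
(1+\mu)X=\sqrt{r_+(1-r_-)}+\sqrt{r_-(1-r_+)}\leq1.
\]
Hence $r_+-r_-=(1-\mu^2)X^2\leq1/\lambda\leq1/\lambda_m$. Both bounds are trivial if $c_+\leq c_-$.

\begin{quote}
\textbf{Result 3.} \emph{Every stable state with $m\geq4$ modes satisfies}
\begin{equation}
\boxed{\ c_+-c_-\leq\frac{c_M-c_\emptyset}{2\cos(\pi/m)},\qquad
\frac{c_+}{c_-}\leq\left(\frac{2\cos(\pi/m)+1}{2\cos(\pi/m)-1}\right)^{2}.\ }
\label{eq:path}
\end{equation}
\emph{Both constants are optimal for every $m$. For $m=4$ they are $1/\sqrt2$ and $17+12\sqrt2$.}
\end{quote}

To prove optimality, take distinct points $\mathbf p_1,\dots,\mathbf p_m$ in a plane, and let $\mathbf w$ be the unit vector along its first axis. Take orthonormal vectors $\mathbf e_0,\dots,\mathbf e_m$ perpendicular to the plane, and set $\mathbf v_i=\mathbf e_0+\epsilon\mathbf p_i+\epsilon^2\mathbf e_i$. These vectors are independent for $\epsilon>0$. As $\epsilon\to0$, the plane $W_{\{i,j\}}$ tends to the span of $\mathbf e_0$ and $\mathbf p_i-\mathbf p_j$. Thus
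\begin{equation}
c_{\{i,j\}}-c_\emptyset\longrightarrow
\frac{\langle\mathbf p_i-\mathbf p_j,\mathbf w\rangle^2}{\|\mathbf p_i-\mathbf p_j\|^2},
\qquad c_M-c_\emptyset\leq1.
\label{eq:planar}
\end{equation}

Choose $\mathbf p_{j+1}-\mathbf p_j=a_j\,((-1)^j,\gamma)$ with $a_j=\sin(j\pi/m)$ and $\gamma>0$. For an interval of at least two indices, let $O$ and $E$ be the sums of the $a_j$ over its odd and even indices. We have $\lambda_ma_j=a_{j-1}+a_{j+1}$, and each index has a neighbour in the interval. Hence $\lambda_mO\geq E$ and $\lambda_mE\geq O$, so that $|O-E|\leq\mu_m(O+E)$.

The limit in Eq.~\eqref{eq:planar} is therefore $1/(1+\gamma^2)$ for consecutive pairs, and at most $\mu_m^2/(\mu_m^2+\gamma^2)$ for the others. For $\gamma^2=\mu_m$ these two numbers differ by $1/\lambda_m$. As $\gamma\to\infty$ their ratio tends to $\mu_m^{-2}$, and $c_\emptyset$ may be taken as small as we wish. This proves Result 3.

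\paragraph{Completeness of the path inequality.}
Let $\mathcal A$ and $\mathcal B$ be nonempty families of ensembles, and consider the ratio
\begin{equation}
\min_{S\in\mathcal A}c_S\Big/\max_{S\in\mathcal B}c_S.
\label{eq:ratio}
\end{equation}
It is at most 1 by the Le Chatelier--Braun principle if a member of $\mathcal A$ is contained in a member of $\mathcal B$. Assume that this is not the case.

An \emph{upper family} is a family $U$ that is closed under supersets, with $M\in U$ and $\emptyset\notin U$. Suppose that such a family contains $\mathcal A$, avoids $\mathcal B$, and has its indicator in $\mathcal R_m$. Then the ratio is unbounded, since $c_\emptyset$ can be made arbitrarily small without changing the reduced values. We use two constructions.

First, let $U=\{S:\omega(S)>\tau\}$ be a \emph{threshold} family, where $\omega(S)=\sum_{i\in S}\omega_i$. We may take the weights positive and distinct, with no $\omega(S)$ equal to $\tau$. For $N>1$, put $y_0=0$ and $y_i=N^{-\omega_i/2}$, and take $T=1$ and $H_{ij}=1/(1-y_iy_j)$. Cauchy's determinant formula gives
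\[
[A]=\prod_{\substack{i,j\in A\\ i<j}}(y_i-y_j)^2\Big/\prod_{i,j\in A}(1-y_iy_j)>0.
\]
So the state is stable, and Eq.~\eqref{eq:minors} gives $c_S=N^{\omega(S)}$. By M\"obius invariance the array $N^{\omega(S)}/(N^{\omega(S)}+N^\tau)$ is realizable too. It tends to the indicator of $U$ as $N\to\infty$.

Second, let $G$ be a graph on $M$ with no induced path on four vertices. Such a graph is built from single vertices by disjoint unions and complete joins \cite{seinsche}. Represent a join by placing tiny copies of the two point configurations at unit distance along $\mathbf w$. Represent a union by placing them at unit distance perpendicular to $\mathbf w$. By induction, the limits in Eq.~\eqref{eq:planar} can be made arbitrarily close to 1 on the edges and to 0 on the nonedges.

Up to renumbering there are 30 monotone Boolean functions of at most four variables, and 27 of them are threshold functions \cite{muroga}. The three others are generated by
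\[
\{12,34\},\qquad\{13,14,23,24\},\qquad P=\{12,23,34\}.
\]
Indeed, none of these is a threshold family, because each contains two complementary pairs and omits two others. The second construction covers the first two, since in both graphs every triple contains an edge and every vertex lies in a nonedge. So for $m\leq4$, every upper family other than those generated by a renumbering of $P$ has its indicator in $\mathcal R_m$.

If the ratio is bounded and $m\leq4$, the upper family generated by $\mathcal A$ must therefore be the one generated by $P$, after renumbering. Thus $\mathcal A\supseteq P$. The maximal ensembles outside this family are $13$, $14$ and $24$. If one of them were missing from $\mathcal B$, adding it would give an upper family of another type that avoids $\mathcal B$. So all three belong to $\mathcal B$, and the ratio equals $c_+/c_-$. Combining this with Result 3, applied to any four modes with the others clamped, we have proved the following.

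\begin{quote}
\textbf{Result 4.} \emph{Suppose that no member of $\mathcal A$ is contained in a member of $\mathcal B$. For $m\leq3$ the ratio \eqref{eq:ratio} is unbounded over stable states. For $m=4$ it is bounded if and only if, after renumbering, $\mathcal A\supseteq\{12,23,34\}$ and $\mathcal B\supseteq\{13,14,24\}$. Its supremum is then $17+12\sqrt2$.}

\emph{For any $m$, if $\mathcal A$ and $\mathcal B$ are the edges and nonedges of a graph, the ratio is bounded if and only if the graph has an induced path on four vertices. It is then at most $17+12\sqrt2$.}
\end{quote}

\paragraph{Linear inequalities.}
The Le Chatelier--Braun inequalities confine $(r_S)$ to a polytope. Decomposing an array into its level sets shows that this polytope is the convex hull of the indicators of upper families. For $m\leq3$ all these indicators lie in $\mathcal R_m$, so there are no further linear inequalities.

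For $m\geq4$, consider
\[
\Lambda=r_{12}+r_{23}+r_{34}-r_{13}-r_{14}-r_{24}.
\]
The Le Chatelier--Braun principle allows $\Lambda=3$, but Result 3 gives $\Lambda\leq2+1/\sqrt2$. In particular, $\Lambda\leq2$ at every point of $\mathcal R_m$ whose coordinates are all 0 or 1. On the other hand, the optimal four-mode example, with any further modes uncoupled, gives a point of $\mathcal R_m$ with $\Lambda\geq3/\sqrt2>2$.

Suppose that the convex hull of the compact set $\mathcal R_m$ were a polytope. Its vertices would belong to $\mathcal R_m$. By M\"obius invariance and the density of strict states, $\mathcal R_m$ is preserved by the maps
\[
r_S\longmapsto\frac{\nu r_S}{1-r_S+\nu r_S},\qquad\nu>0.
\]
The orbit of a vertex is a smooth curve in the polytope that passes through the vertex at $\nu=1$. Its velocity there, with components $r_S(1-r_S)$, must vanish. Hence all vertices have coordinates 0 or 1, and $\Lambda\leq2$ on all of $\mathcal R_m$. This is a contradiction.

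\begin{quote}
\textbf{Result 5.} \emph{For $m\leq3$, every linear inequality satisfied by the reduced heat capacities of all stable states follows from the Le Chatelier--Braun principle. For $m\geq4$, no finite list of valid linear inequalities implies all the others.}
\end{quote}

\section{Conclusions}
\label{sec:concl}

With one or two work modes, any values that obey the Le Chatelier--Braun inequalities strictly can occur as heat capacities. With three modes an exact relation among eight heat capacities appears. Imposing it on every cube with matching signs is necessary and sufficient for any number of modes. With four or more modes, stability also limits how far heat capacities of non-nested ensembles can separate, with the optimal constants of Eq.~\eqref{eq:path}.

Three questions remain open. Result 1 does not cover arrays in which releasing a mode leaves a heat capacity exactly unchanged, although Results 3--5 do. We do not know whether faces of bounded dimension decide realizability when some cubes are ambiguous. For $m\geq5$, we have classified the bounded ratios \eqref{eq:ratio} only for the edges and nonedges of a graph.

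\end{document}
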